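\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\PCF}{\ensuremath{\mathbf{PCF}}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\IF}{\mathbf{if}\;}
\newcommand{\THEN}{\;\mathbf{then}\;}
\newcommand{\ELSE}{\;\mathbf{else}\;}
\newcommand{\arr}{\rightarrow}
\newcommand{\sqle}{\sqsubseteq}
\newcommand{\sqge}{\sqsupseteq}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\level}{\operatorname{level}}

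\begin{document}

\title[Full Abstraction, Completeness and Universality]
{Incompatibility of Full Abstraction, Completeness and Universality for \PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that no fully abstract model of PCF made of complete partial
orders is universal for a countable extension of PCF, even when all numerical
functions are admitted as oracles. Continuum many new constants are required,
already for one type of level~3. Neither extensionality nor algebraicity of the
model is assumed. In particular, the gap found by Normann between the
hereditarily sequential functionals and Milner's model cannot be closed by
enlarging the programming language, although for PCF with the parallel
conditional the corresponding gap is closed by one constant.

It is also proved that, at each level from 3 on, Milner's model has a
computable element which is not definable from the sequential functionals
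together with all elements of lower levels. Hence no finite extension of PCF
defines all the computable elements, and Plotkin's universality theorem has no
analogue for this model. As a further consequence, the Turing degrees embed in
its degrees of relative definability, in spite of the free use of oracles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Since the work of Scott \cite{Scott93}, Plotkin \cite{Plotkin77} and Milner
\cite{Milner77} on the typed functional language \PCF, three properties have
been sought in a denotational model.
\begin{enumerate}[$\bullet$]
\item \emph{Completeness}: the types are complete partial orders, and
application is continuous.
\item \emph{Full abstraction}: terms which no program context can distinguish
have the same value.
\item \emph{Universality}: every element is definable from a numerical oracle,
in \PCF\ or in \PCF\ with some further constants.
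\end{enumerate}
Any two of them can be achieved. Scott's model $\bbD$ is complete, and it is
universal once the parallel conditional and the existential quantifier $\exists$
are added (Plotkin \cite{Plotkin77}, Sazonov \cite{Saz76AL}). Milner's model
$\bbM$ is complete and fully abstract. The model $\bbQ$ of hereditarily
sequential functionals is fully abstract and universal, with no new constants at
all. It was obtained through games by Abramsky, Jagadeesan and Malacaria
\cite{AJM}, Hyland and Ong \cite{HO} and Nickau \cite{Nickau}, and through
computational strategies by Sazonov \cite{Saz07}. Its universality is witnessed
by definable \emph{universal functionals}, that is, surjections
$U_\alpha:(\iota\arr\iota)\arr\alpha$.

Normann \cite{Normann06} showed that $\bbQ$ is not complete, and so is a proper
part of its completion $\bbM$. The types at which this happens were determined
by Normann and Sazonov \cite{NS12} and Normann \cite{Normann18}. The response of
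\cite{Saz07} was to give up completeness and to develop a domain theory without
it. Another response is to keep completeness and to look for the missing
primitives. There are good precedents for this. For $\PCF^+$, which is \PCF\
with the parallel conditional, the fully abstract universal model is incomplete
too, but its completion is $\bbD$, and the single constant $\exists$ supplies
every missing limit \cite[Sections 2.5 and 8.2]{Saz07}. One constant also
suffices for the strongly stable model (Longley \cite{Longley02}). What, then,
has to be added to \PCF\ to obtain Milner's model? Failing that, does some other
model, perhaps one with a more liberal notion of strategy, have all three
properties?

We prove that there are no such primitives and no such model.
\begin{quote}
\emph{In any complete and fully abstract model of \PCF, continuum many constants
are needed to define all the elements, even with arbitrary oracles}
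(Theorem~\ref{th:main}).
\end{quote}
Counting alone does not give this, since there are continuum many oracles. The
theorem shows that the incompleteness of $\bbQ$ is unavoidable in a fully
abstract universal semantics, however that semantics is constructed. It also
shows that $\bbM$ has no universal functional for a certain type of level~3, or
for any type of higher level.

Universality is often asked only of the computable elements, as in
\cite{Plotkin77}. Our second theorem excludes every finite extension of \PCF\ in
this sense as well.
\begin{quote}
\emph{For each $l\ge3$, Milner's model has a computable element of level $l$
which is not definable from the sequential functionals of all levels together
with all elements of levels below $l$} (Theorem~\ref{th:levels}).
\end{quote}
In terms of the degrees of parallelism of \cite{Saz76d}, taken relative to
oracles, $\bbD$ has a greatest degree, and it is attained at level~2. In $\bbM$
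there is no greatest degree, and new degrees appear at every level from 3 on.

The proofs use one family of functionals $X_\xi$, indexed by infinite binary
sequences. The $n$-th approximation to $X_\xi$ makes $n$ nested calls to its
argument, and these calls carry the first $n$ letters of $\xi$. On a fixed finite
set of inputs all these letters are evaluated, however large $n$ is. By
continuity, they cannot then be read from an oracle. They must already be present
in the constants used to define $X_\xi$.

Several ingredients come from earlier work. Chains whose members need ever deeper
nesting of calls are the source of incompleteness in \cite{Normann06,NS12}.
Loader \cite{Loader} used finite sets of tests to force the shape of a term. Our
relations at the basic type are among those of Sieber \cite{Sieber}, and Kripke
logical relations were applied to definability by Plotkin \cite{Plotkin80} and,
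for \PCF, by O'Hearn and Riecke \cite{OR95}. The closest precedent for the second
theorem is Longley's result \cite{Longley18} that the fixed point operators form
a strict hierarchy by level. We borrow from it the idea that a long chain of
calls passing higher type values cannot be run through an interface of lower
type. That hierarchy lies inside $\bbQ$, whereas here the whole of $\bbQ$ is
given for free. Our proof is also different. It adapts the bounded bisimulations
used in intuitionistic logic (see Visser \cite{Visser}) to a frame resembling the
Rieger--Nishimura ladder.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes the notions of model and of relative definability,
and introduces the logical relations. The functionals $X_\xi$ are constructed in
Section~\ref{sec:construction}. The results on universality are proved in
Section~\ref{sec:main}, and the hierarchy of levels in Section~\ref{sec:levels}.
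Section~\ref{sec:conclusion} lists the questions that remain.

\section{Models, Definability and Logical Relations}\label{sec:prelim}

\subsection{Basic Definitions}

\noindent
\emph{Types} are built from the basic type $\iota$ by $\arr$. Each has the form
$\alpha_1,\ldots,\alpha_r\arr\iota$, and its \emph{level} is the maximum of the
numbers $1+\level(\alpha_j)$, or $0$ if $r=0$. The \emph{pure types} are
$\bar0=\iota$ and $\overline{m+1}=\bar m\arr\iota$. The level of an element is
that of its type.

The closed terms of \PCF\ are built by application from the typed combinators
$\Ss,\K,\Y$, the numerals, successor, predecessor, the conditional of type
$\iota,\iota,\iota\arr\iota$, and a divergent constant $\Omega:\iota$. We use
$\lambda$-notation for the usual combinatory abstraction. Observational
equivalence of closed terms is written $\simeq$.

\begin{defi}\label{def:model}
A \emph{complete model} $\EE=\{E_\alpha\}$ consists of posets with least elements
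and lubs of increasing sequences, where $E_\iota=\NN_\bot$, together with
application maps $E_{\alpha\arr\beta}\times E_\alpha\arr E_\beta$ continuous in
each argument, and values for the constants. We require that $\Ss xyz=xz(yz)$,
$\K xy=x$ and $\Omega=\bot$, and that the numerals and first order constants act
on $\NN_\bot$ as usual. The model is \emph{fully abstract} if observationally
equivalent closed terms have equal values.
\end{defi}

\noindent
This is the weakest of the usual forms of full abstraction. It does not refer to
the order, and $\EE$ need not be extensional. When the model is clear, we write a
closed term for its value.

We use the following facts about Milner's model $\bbM$. See \cite{Milner77}, and
\cite[Sections 2.3, 2.5 and Theorem 7.2]{Saz07}, where $\bbM$ is denoted by
$\dot\bbQ$.
\begin{enumerate}[(M1)]
\item $\bbM$ is a complete model, its function types are ordered pointwise, and
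$\Y f=\bigsqcup_nf^n\bot$. Closed terms have equal values in $\bbM$ if, and only
if, they are observationally equivalent.
\item Let $\Psi^{[k]}_\iota$ fix $0,\ldots,k$ and send everything else to $\bot$.
Let $\Psi^{[k]}_{\alpha\arr\beta}f=\Psi^{[k]}_\beta\circ f\circ\Psi^{[k]}_\alpha$
and $x^{[k]}=\Psi^{[k]}x$. These maps are projections with finite ranges
$\bbM^{[k]}_\alpha$, whose members are called \emph{$k$-restricted}. Each
$x^{[k]}$ is the value of a $\Y$-free closed term, and $x=\bigsqcup_kx^{[k]}$.
\item The sequential functionals $\bbQ\subseteq\bbM$ are exactly the elements
$Pf$ with $P$ a closed term and $f\in\bbM_{\iota\arr\iota}$.
\end{enumerate}
The pointwise meet of two $k$-restricted elements $x,x'$ is
$\lambda\bar z.\,\IF x\bar z=x'\bar z\THEN x\bar z\ELSE\Omega$. It is again
$k$-restricted, and it needs no $\Y$, since only values ${}\le k$ are compared.

A \emph{presentation} of $x\in\bbM_\alpha$ is a sequence of $\Y$-free closed
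terms whose values increase and have lub $x$. We call $x$ \emph{computable} if it
has a computable presentation. Replacing $\Y$ by its finite approximations, we
can compute a presentation of $Pc_1\cdots c_r$ from the closed term $P$ and
presentations of the $c_j$.

\begin{lem}\label{lem:transfer}
Let $\EE$ be a fully abstract complete model.
\begin{enumerate}[\rm(a)]
\item If $C$ is a closed term with $C\Omega\simeq P$ and $C0\simeq P'$, then
$P\sqle P'$ in $\EE$.
\item Consider finitely many equations $x\bar P_j=n_j$, where the $\bar P_j$ are
lists of closed terms and $n_j\in\NN$. If they have a common solution $x$ in
$\EE$, then they have one in $\bbM$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) holds because application is monotonic. For (b), let $T$ be a closed term
such that $Tx$ checks the equations in turn, returns $0$ if all of them hold, and
diverges otherwise. If there is no solution in $\bbM$, then $T\simeq\K\Omega$ by
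(M1). Hence $Tx=\bot$ for all $x$ in $\EE$, and there is no solution in $\EE$.
\end{proof}

\subsection{Oracles and Relative Definability}

\noindent
For a finite sequence $\pi$ of numbers, let $[\pi]:\iota\arr\iota$ be a closed
term for the function which sends $i$ to $\pi_i$ when $i<|\pi|$, and is undefined
elsewhere. An \emph{oracle} is any total $f:\NN\arr\NN$. The terms $[f\restr k]$
and $[f\restr(k+1)]$ are related as in Lemma~\ref{lem:transfer}(a): let $Cx$ test
$x=0$ before returning the last entry. So these terms form an increasing sequence
in each fully abstract complete model $\EE$. Its lub is denoted by $f$ again.

\begin{defi}\label{def:definable}
An element $x$ of $\EE$ is \emph{definable from} a set $\CC$ of elements of $\EE$
if $x=Pc_1\cdots c_rf$ for a closed term $P$, some $c_1,\ldots,c_r\in\CC$, and an
oracle $f$.
\end{defi}

\noindent
Finitely many oracles can be interleaved into one. Each member of
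$\bbM_{\iota\arr\iota}$ is constant or strict, and so is definable from an
oracle. Therefore, by (M3), \emph{adding all the sequential functionals to
$\CC\subseteq\bbM$ does not change what is definable from $\CC$.}

\subsection{Logical Relations}

\noindent
Let $W$ be a finite set. A \emph{tuple} of type $\alpha$ is a family
$d=(d_w)_{w\in W}$ of elements of $\bbM_\alpha$. Tuples are ordered and applied
coordinatewise. For $S\subseteq W$, a tuple of type $\iota$ is
\emph{$S$-uniform} if it is $\bot$ somewhere on $S$ or is constant on $S$.

The first order constants preserve $S$-uniformity. This is clear for successor
and predecessor. If a conditional is defined throughout $S$, then so is its test.
The test is then constant on $S$, and so the conditional agrees on $S$ with one
of its two branches.

Suppose that each node $p$ of some poset carries a family $\cS(p)$ of subsets of
$W$, with $\cS(q)\subseteq\cS(p)$ whenever $p\le q$. Define
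\begin{align*}
R_\iota(p)&=\{d\mid d\text{ is $S$-uniform for all }S\in\cS(p)\},\\
R_{\alpha\arr\beta}(p)&=\{f\mid fd\in R_\beta(q)
   \text{ for all }q\ge p\text{ and }d\in R_\alpha(q)\}.
\end{align*}
If there is only one node, we speak of the logical relation \emph{given by} the
family $\cS$.

\begin{lem}\label{lem:relations}\hfill
\begin{enumerate}[\rm(a)]
\item $R(p)\subseteq R(q)$ for $p\le q$, and $R(p)$ is closed under application
and under lubs of increasing sequences.
\item $f\in R(p)$ if, and only if, $f\bar d\in R_\iota(q)$ for all $q\ge p$ and
all full lists of arguments $\bar d$ from $R(q)$. In particular, membership in
$R(p)$ depends only on the coordinates in $\bigcup\cS(p)$, and it holds whenever
each $S\in\cS(p)$ contains some $w$ with $f_w=\bot$.
\item $R(p)$ contains all constant tuples. Hence it contains the value of any
$\lambda$-term whose free variables have values in $R(p)$.
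\end{enumerate}
\end{lem}

\begin{proof}
(a) and (b) follow by induction on types. For the lubs, note that an increasing
sequence of tuples of type $\iota$ is eventually constant. By (a), (b) and the
observation on first order constants, the constant tuple of every \PCF\ constant
other than $\Y$ lies in $R(p)$. So does that of every $\Y$-free closed term, and
then, by (M2), that of every element.
\end{proof}

\section{Worlds and the Functionals $X_\xi$}\label{sec:construction}

\subsection{Definition and Informal Meaning}

\noindent
Fix $m\ge0$, and put
\[
\tau=\bar m,\qquad
\varphi=\bigl(\iota,\iota,\tau,(\tau\arr\iota)\arr\iota\bigr),\qquad
\sigma=(\varphi,\tau\arr\iota).
\]
Thus $\level(\sigma)=m+3$. For $u\in\{0,\ldots,m+1\}$ and $i\le m$, define
$r_i(u)\in\NN_\bot$ and $e_i(u)\in\bbM_{\bar i}$ by
\[
r_i(u)=\begin{cases}0&\text{if }u\le i,\\ 1&\text{if }u=i+1,\\
\bot&\text{if }u>i+1,\end{cases}
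\qquad
\begin{aligned}
e_0(u)&=r_0(u),\\
e_{i+1}(u)\,d&=\begin{cases}r_{i+1}(u)&\text{if }d\sqge e_i(u),\\
\bot&\text{otherwise.}\end{cases}
\end{aligned}
\]
The test $d\sqge e_i(u)$ is sequential. It is vacuous if $r_i(u)=\bot$, for then
$e_i(u)=\bot$. Otherwise it says that $d=r_0(u)$ if $i=0$, and that
$d\,e_{i-1}(u)=r_i(u)$ if $i>0$. By induction, each $e_i(u)$ is definable and
$1$-restricted. Section~\ref{sec:main} uses only the case $m=0$, where $u$ is a
bit and $e_0(u)=u$.

A \emph{word} is a finite binary sequence $s=s_0\cdots s_{n-1}$.

\begin{defi}\label{def:worlds}
Let $u$ range over $\{0,\ldots,m+1\}$ and $v$ over $\{0,1\}$. Each \emph{world}
$w$ has \emph{keys} $y^k_w\in\bbM_\tau$, for $k\in\NN$, and a functional
$F_w\in\bbM_\varphi$. There are two kinds of worlds.
\begin{enumerate}[(a)]
\item A \emph{basic world} is a pair $w=(u,v)$. All its keys equal $e_m(u)$. We
put $F_w\,\kappa\,c\,z\,h=v$ if
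\[
c\in\{0,1\},\qquad z\sqge e_m(u),\qquad h(e_m(u))\in\{0,1\}.
\]
\item For a word $s$ of length $n\ge1$, an \emph{$s$-world} is a quadruple
$w=(s,g,u,v)$ with $0\le g\le n$. Its key $y^k_w$ is $\bot$ if $k=g$, and
$e_m(u)$ otherwise. We put $F_w\,\kappa\,c\,z\,h=v$ if $\kappa$ is a number $k<n$
and
\[
c=s_k,\qquad z\sqge y^k_w,\qquad
\bigl(k=n-1\ \text{ or }\ h(y^{k+1}_w)=v\bigr).
\]
\end{enumerate}
In all other cases $F_w\,\kappa\,c\,z\,h=\bot$. We write $g_w,u_w,v_w$ for the
components of $w$. The finite sets of basic worlds and of $s$-worlds are $A$ and
$B_s$, and $A^v$, $B^v_s$ are their parts on which $v_w=v$. An element $x$ of
type $\sigma$ \emph{passes} a set of worlds if
\[
x\,F_w\,y^0_w=v_w\quad\text{for every $w$ in this set.}
\]
\end{defi}

\noindent
All $F_w$ and $y^k_w$ are values of closed terms, so passing makes sense in every
fully abstract complete model. They are $1$-restricted for $w\in A$, and
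$|s|$-restricted for $w\in B_s$.

\medskip\noindent{\bf Informal comments.}
The task is to find the bit $v$. In an $s$-world, a call to $F_w$ names a stage
$k$, and it must supply the letter $s_k$ and the key of that stage. The next key
is then handed to the continuation $h$. Only the last stage gives $v$ away. The
hidden component $u$ prevents keys from being forged, and the hidden component
$g$ prevents a key from being used at the wrong stage. A basic world ignores the
stage, but it always evaluates the letter, the key and the continuation. So the
stage may depend on data which are undefined in the basic worlds, while the
letter may not.

\subsection{The Functionals}

\noindent
For a word $s$ of length $n\ge1$, let $T_s=\lambda F.\,t_0$, where
\[
t_n=\lambda y.\,0,\qquad t_k=\lambda y.\,F\,k\,s_k\,y\,t_{k+1}\quad(k<n).
\]
These terms do not increase as $s$ grows. We therefore take the meet over all
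continuations of $s$:
\[
X_s=\text{the meet of the finite set }
\{T_{st}^{[n]}\mid t\text{ is a word}\}\subseteq\bbM^{[n]}_\sigma.
\]

\begin{lem}\label{lem:X}\hfill
\begin{enumerate}[\rm(a)]
\item $T_s$ and $X_s$ pass $A$, and they pass $B_{s'}$ for every nonempty prefix
$s'$ of $s$.
\item $X_s\sqle X_{sc}$ for $c\in\{0,1\}$.
\item A $\Y$-free closed term for $X_s$ can be computed from $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $F=F_w$. If $w$ is basic, then $t_n(y_w^n)=0$, and downward induction
gives $t_k(y^k_w)=v_w$ for all $k<n$. If $w\in B_{s'}$, then $t_k(y^k_w)=v_w$
holds directly for $k=|s'|-1$, and for smaller $k$ by downward induction. This
proves the claim for $T_s$. It also shows that every $T_{st}$ passes the worlds
in question. Their data are $n$-restricted, so every $T^{[n]}_{st}$ passes them,
and so does the pointwise meet.

(b) For each $t$ we have $T^{[n+1]}_{sct}\sqge T^{[n]}_{sct}\sqge X_s$.

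(c) It suffices to bound the lengths of the words $t$ needed in the meet. Define
maps $\theta_t:\bbM^{[n]}_\varphi\arr\bbM^{[n]}_{\tau\arr\iota}$ by
\[
\theta_{\text{empty}}(F)=\lambda y.\,0,\qquad
\theta_{ct}(F)=\lambda y.\,F\,\bot\,c\,y\,(\theta_t(F)).
\]
An $n$-restricted $F$ satisfies $Fk=F\bot$ for $k>n$. Hence, for such $F$, the
subterm $t_{n+1}$ of $T_{sct}$ has the value $\theta_t(F)$, and $T^{[n]}_{sct}$
is determined by $s$, $c$ and $\theta_t$. Since $|\bbM^{[n]}_\iota|=n+2$ and
$|\bbM^{[n]}_{\alpha\arr\beta}|\le|\bbM^{[n]}_\beta|^{|\bbM^{[n]}_\alpha|}$, we
can compute a bound $N$ on the number of maps $\theta_t$. Now $\theta_{ct}$
depends only on $c$ and $\theta_t$. If two suffixes of a word give the same map,
the longer can therefore be replaced by the shorter. So each of these maps is
given by a word of length less than $N$, and the continuations of length at most
$N$ suffice for the meet.
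\end{proof}

\begin{defi}
For an infinite binary sequence $\xi$, let
$X_\xi=\bigsqcup_{n\ge1}X_{\xi\restr n}\in\bbM_\sigma$.
\end{defi}

\noindent
By Lemma~\ref{lem:X}, $X_\xi$ has a presentation computable from $\xi$, and
\begin{equation}\label{eq:passes}
X_\xi\text{ passes $A$ and all the sets }B_{\xi\restr n},\ n\ge1.
\end{equation}

We also need $X_\xi$ in an arbitrary fully abstract complete model $\EE$, whose
order may differ from that of $\bbM$. Choose closed terms $Z_k$ with values
$X_\xi^{[k]}$ in $\bbM$. For each $k$ there are closed terms $C_\alpha$ with
$C_\alpha\Omega=\Psi^{[k]}_\alpha$ and $C_\alpha0=\Psi^{[k+1]}_\alpha$ in $\bbM$.
Indeed, $C_\iota$ is defined as for oracles, and
$C_{\alpha\arr\beta}\,x\,f=(C_\beta x)\circ f\circ(C_\alpha x)$. By
Lemma~\ref{lem:transfer}(a), applied to $\lambda x.\,C_\sigma xZ_{k+1}$, we have
$Z_k\sqle Z_{k+1}$ in $\EE$. We denote the lub of this sequence by $X_\xi$ again.
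For each world $w$ mentioned in (\ref{eq:passes}) we have
$Z_kF_wy^0_w\simeq v_w$ for large $k$. So (\ref{eq:passes}) holds in $\EE$ too.

\section{Main Results on Full Abstraction and Universality}\label{sec:main}

\noindent
Throughout this section $m=0$. Thus $\sigma$ is the type
\[
\bigl(\iota,\iota,\iota,(\iota\arr\iota)\arr\iota\bigr),\ \iota\arr\iota
\]
of level~3, and each key $y^k_w$ is either the bit $u_w$ or $\bot$.

\subsection{A Letter Cannot Be Postponed}

\noindent
The following lemma says that a functional which already passes the basic worlds
cannot leave the choice of a letter to a parameter which is still undefined. The
essential point is that the same finite set $A$ works for all words.

\begin{lem}\label{lem:key}
Let $s$ and $t$ be words of length $n\ge1$ which differ exactly in their last
letter. There is no $V\in\bbM_{\iota\arr\sigma}$ such that $V\bot$ passes $A$,
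$V0$ passes $B_s$, and $V1$ passes $B_t$.
\end{lem}

\begin{proof}
Let $W=A\cup B_s\cup B_t$. Let $R$ be the logical relation given by the family
$\cS$ which consists of $W$, the four sets $B^v_s$ and $B^v_t$, and the sets
\[
S^v_{k,j}=A^v\cup\{w\in B^v_s\mid g_w\ne k\}\cup\{w\in B^v_t\mid g_w\ne j\}
\qquad(k,j<n,\ k\ne j).
\]
We show that three kinds of tuples belong to $R$.

\smallskip\noindent(1) \emph{The parameter.}
Let $p$ be $\bot$ on $A$, $0$ on $B_s$ and $1$ on $B_t$. It is constant on each
$B^v_s$ and $B^v_t$, and all other members of $\cS$ meet $A$. So $p\in R$.

\smallskip\noindent(2) \emph{The keys.}
For $k_0,k_1<n$, let $y^{(k_0,k_1)}$ be the tuple whose $w$-th coordinate is
$y_w^{k_v}$, where $v=v_w$. It is $\bot$ at every $w\in B^v_s\cup B^v_t$ with
$g_w=k_v$. Each member of $\cS$ contains such a world. For $S^v_{k,j}$ this is
because $k_v$ differs from at least one of $k$ and $j$. So $y^{(k_0,k_1)}\in R$.

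\smallskip\noindent(3) \emph{The tuple $F=(F_w)_{w\in W}$.}
Let $\kappa,c,z,h\in R$ and $d=F\kappa czh$. Always $d_w\in\{\bot,v_w\}$, so $d$
is $S$-uniform for every $S\in\cS$ other than $W$. To see that it is $W$-uniform,
we show that it is $\bot$ somewhere. Suppose instead that it is defined
throughout $W$.

Then $\kappa$ is defined on $B_s\cup B_t$. Being in $R$, it has a constant value
$k_v<n$ on $B^v_s$ and a constant value $j_v<n$ on $B^v_t$, for $v=0,1$. If
$k_v\ne j_v$, then Definition~\ref{def:worlds} gives $z_w=u_w$ throughout
$S^v_{k_v,j_v}$. Both values of $u_w$ occur there, contrary to $z\in R$. Hence
$k_v=j_v$.

Next, $c$ is defined throughout $W$, and so is constant. Therefore
$s_{k_v}=t_{k_v}$, which means that $k_v<n-1$ for both $v$. Now consider
\[
h\,y^{(k_0+1,\,k_1+1)},
\]
which belongs to $R$ by (2). By Definition~\ref{def:worlds}, this tuple is
defined on $A$ and equals $v_w$ on $B_s\cup B_t$. So it is not $W$-uniform, a
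contradiction. This proves $F\in R$.

\smallskip
If $V$ existed, its constant tuple would be in $R$ by
Lemma~\ref{lem:relations}(c). Then $V\,p\,F\,y^{(0,0)}$ would be in $R$. But this
tuple equals $v_w$ at each $w\in W$, and so is not $W$-uniform.
\end{proof}

\subsection{The Failure of Universality}

\begin{thm}\label{th:rigid}
Let $\EE$ be a fully abstract complete model, and let
$U\in E_{(\iota\arr\iota)\arr\sigma}$.
\begin{enumerate}[\rm(a)]
\item There are only countably many $\xi$ such that $X_\xi=Uf$ for some
oracle~$f$.
\item If $\EE=\bbM$, each such $\xi$ is computable from any presentation of $U$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $X_\xi=Uf$. By (\ref{eq:passes}), continuity and the finiteness of $A$,
there is a finite prefix $\pi$ of $f$ such that $U[\pi]$ passes $A$. Call a
nonempty word $s$ \emph{admitted} if $U[\pi']$ passes $B_s$ for some finite
sequence $\pi'$ extending $\pi$. This notion depends only on $U$ and $\pi$. By
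(\ref{eq:passes}) and continuity again, every nonempty prefix of $\xi$ is
admitted.

Suppose that $s0$ and $s1$ are both admitted, for some possibly empty word $s$,
with witnesses $\pi^0$ and $\pi^1$. Put
\[
D=\lambda x\,i.\ \IF i<|\pi|\THEN[\pi]\,i\ELSE
\bigl(\IF x=0\THEN[\pi^0]\,i\ELSE[\pi^1]\,i\bigr).
\]
Then $D\Omega\simeq[\pi]$, $D0\simeq[\pi^0]$ and $D1\simeq[\pi^1]$. So
$V=\lambda x.\,U(Dx)$ is an element of $\EE$ such that $V\Omega$ passes $A$, $V0$
passes $B_{s0}$ and $V1$ passes $B_{s1}$. These are finitely many equations of
the form considered in Lemma~\ref{lem:transfer}(b). They therefore have a
solution in $\bbM$, contrary to Lemma~\ref{lem:key}.

It follows that $\xi$ is the only infinite sequence all of whose nonempty
prefixes are admitted. Thus $\xi$ is determined by $U$ and $\pi$, and there are
countably many $\pi$.

(b) $U[\pi']$ passes $B_s$ exactly when $P[\pi']$ does for some term $P$ of the
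presentation, and this can be verified by evaluation. So the admitted words can
be enumerated from the presentation. Given $\xi\restr n$, wait until one of its
two extensions by a letter is enumerated. That extension is $\xi\restr(n+1)$.
\end{proof}

\begin{thm}\label{th:main}
Let $\EE$ be any fully abstract complete model of \PCF, and let $\CC$ be a set of
fewer than $2^{\aleph_0}$ of its elements, of arbitrary types. Then some element
of the level~$3$ type $\sigma$ is not definable from $\CC$ and oracles.
\end{thm}

\begin{proof}
There are at most $|\CC|+\aleph_0$ elements $U=Pc_1\cdots c_r$ of type
$(\iota\arr\iota)\arr\sigma$ with $P$ a closed term and $c_j\in\CC$. By
Theorem~\ref{th:rigid}(a), $X_\xi$ is definable from $\CC$ for at most
$|\CC|+\aleph_0<2^{\aleph_0}$ sequences $\xi$.
\end{proof}

\begin{cor}\label{cor:universal}
If $\alpha=\sigma$ or $\level(\alpha)\ge4$, then no element of
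$\bbM_{(\iota\arr\iota)\arr\alpha}$ maps $\bbM_{\iota\arr\iota}$ onto
$\bbM_\alpha$.
\end{cor}

\begin{proof}
For $\alpha=\sigma$, a surjection $U$ would make all of $\bbM_\sigma$ definable
from $\{U\}$. For the other types it suffices that $\sigma$ be a definable
retract of $\alpha$. This is standard (cf.\ \cite{LN15}), and we recall the
argument.

Any finite list $x_1,\ldots,x_r$ of variables of levels ${}\le k$ can be packed
into the type $\overline{k+1}$, with definable projections. For $k=0$, take the
function $j\mapsto x_j$. For the induction step, take the functional which
unpacks from its argument a number $j$ and argument lists
$\bar a_1,\ldots,\bar a_r$, and returns $x_j\bar a_j$. Thus $\sigma$ is a retract
of $\bar4$. Finally, by induction on $k$, the type $\bar k$ is a retract of each
type of level ${}\ge k$.
\end{proof}

\subsection{Turing Degrees as Degrees of Parallelism}

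\noindent
In $\bbQ$ and in $\bbD$, all non-computable information can be moved into the
oracle. This is false in $\bbM$. By Theorem~\ref{th:rigid}(b), if $\xi$ is not
computable, then $X_\xi$ is not definable from computable elements of $\bbM$,
even with $\xi$ itself as the oracle. In fact, Turing reducibility can be
recovered exactly.

\begin{cor}\label{cor:turing}
There are elements $J_\xi\in\bbM_{\iota\arr\sigma}$ such that $J_\xi$ is
definable from $\{J_\eta\}$ and oracles if, and only if, $\xi$ is Turing
reducible to $\eta$.
\end{cor}

\begin{proof}
Let $\{e\}^\xi$ be the $e$-th partial function computable from $\xi$. Put
$J_\xi\bot=\bot$, and let $J_\xi e$ be the lub of the $X_s$ over all nonempty
words $s$ with $\{e\}^\xi(i)=s_i$ for $i<|s|$. Bounding $e$, $|s|$ and the
running time by $k$ gives the $k$-th term of a presentation of $J_\xi$. So
$J_\xi$ exists in $\bbM$, and by Lemma~\ref{lem:X} this presentation is
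computable from $\xi$.

If $\xi$ is reducible to $\eta$, there is a total computable $f$ with
$\{e\}^\xi=\{f(e)\}^\eta$ for all $e$, and then $J_\xi=J_\eta\circ f$.
Conversely, suppose that $J_\xi=PJ_\eta f$. Choose $e$ with $\{e\}^\xi=\xi$. Then
$X_\xi=Uf$ for $U=\lambda f'.\,PJ_\eta f'e$, which has a presentation computable
from $\eta$. Theorem~\ref{th:rigid}(b) applies.
\end{proof}

\section{The Hierarchy of Levels in Milner's Model}\label{sec:levels}

\noindent
We return to arbitrary $m\ge0$, so that $\sigma$ has level $m+3$.

\begin{thm}\label{th:levels}
No $X_\xi\in\bbM_\sigma$ is definable from the set of all elements of $\bbM$ of
levels ${}\le m+2$. In particular, for each $l\ge3$ there is a computable element
of level $l$ which is not definable from $\bbQ$ together with all elements of
levels below $l$.
\end{thm}

\begin{cor}\label{cor:finite}
No finite set of elements of $\bbM$, computable or not, suffices to define all
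the computable elements of $\bbM$, even with oracles.\qed
\end{cor}

\noindent
The idea of the proof is as follows. In the basic worlds each $\Y$ is unfolded
only finitely often. So an unbounded nesting of calls to $F$ has to be produced
by the added constants. Their levels are too low to pass a key from one call to
the next. To make this precise, we first construct two relations which disagree
about a key but agree at all lower levels.

\subsection{Relations Which Agree below a Given Level}

\noindent
Let $W$ be a finite set of worlds. Write $r_i$ and $e_i$ for the tuples
$(r_i(u_w))_w$ and $(e_i(u_w))_w$. Let $S\subseteq W$ be a set on which $u_w$
takes all the values $0,\ldots,m+1$, and put
\[
S_j=\{w\in S\mid u_w\le j+1\}\qquad(0\le j\le m).
\]
Consider the poset with nodes $(i,+)$ and $(i,-)$, for $0\le i\le m$, in which
\[
(i,\varepsilon)<(j,\delta)\iff
j\le i-2,\ \text{ or }\ j=i-1\text{ and }\delta\ne\varepsilon.
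\]
Let $\cS(i,\pm)=\{S_j\mid j\le\min(i+1,m)\}$, except that $S_0$ is omitted from
$\cS(0,+)$. These families shrink as one moves up in the poset, so they define
relations $R(i,\pm)$. We write $R^{S,+}=R(m,+)$ and $R^{S,-}=R(m,-)$.

\begin{lem}\label{lem:ladder}\hfill
\begin{enumerate}[\rm(a)]
\item $e_m\in R^{S,+}_\tau$.
\item No $z\in R^{S,-}_\tau$ satisfies $z\sqge e_m$ throughout $S$.
\item $R^{S,+}_\alpha=R^{S,-}_\alpha$ whenever $\level(\alpha)<m$.
\end{enumerate}
\end{lem}

\begin{proof}
The tuple $r_i$ is defined and nonconstant on $S_i$. On the other hand, any tuple
below $r_i$ is $S_j$-uniform for all $j\ne i$. Indeed, $r_i$ is $0$ throughout
$S_j$ if $j<i$, and it is $\bot$ somewhere on $S_j$ if $j>i$.

For (a) and (b), we show by induction on $i\le m$ that $e_i\in R(i,+)$, and that
no member of $R(i,-)$ is above $e_i$ throughout $S$. For $i=0$ this is the
preceding observation. Assume it for some $i<m$.

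Let $q\ge(i+1,+)$ and $d\in R_{\bar i}(q)$. Since $e_{i+1}d\sqle r_{i+1}$, only
$S_{i+1}$-uniformity has to be checked, and only if $S_{i+1}\in\cS(q)$. In that
case $q$ is $(i+1,+)$ or $(i,-)$, and either way $d\in R(i,-)$. By the induction
hypothesis, $d_w\not\sqge e_i(u_w)$ for some $w\in S$. Then $e_i(u_w)\ne\bot$, so
$w\in S_i\subseteq S_{i+1}$, and $(e_{i+1}d)_w=\bot$. Hence
$e_{i+1}\in R(i+1,+)$.

Now suppose that $z\in R(i+1,-)$ is above $e_{i+1}$ throughout $S$. Since
$(i+1,-)<(i,+)$ and $e_i\in R(i,+)$, we get $ze_i\in R_\iota(i,+)$. But
$ze_i\sqge e_{i+1}e_i=r_{i+1}$ on $S$. So $ze_i$ is not $S_{i+1}$-uniform,
although $S_{i+1}\in\cS(i,+)$. This completes the induction.

For (c), we show by induction on the level of $\alpha$ that
$R_\alpha(i,+)=R_\alpha(i,-)$ whenever $\level(\alpha)<i$. For $\alpha=\iota$
this holds because $\cS(i,+)=\cS(i,-)$ when $i\ge1$. Otherwise $i\ge2$, and the
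argument types of $\alpha$ have levels below $i-1$. By
Lemma~\ref{lem:relations}(b), $f\in R_\alpha(i,\varepsilon)$ means that, at each
$q\ge(i,\varepsilon)$, the tuple $f$ sends arguments from $R(q)$ into
$R_\iota(q)$. By the induction hypothesis, this condition is the same at $(i,+)$
as at $(i,-)$, and the same at $(i-1,+)$ as at $(i-1,-)$. All nodes of smaller
index lie above both $(i,+)$ and $(i,-)$. So the two memberships are equivalent.
\end{proof}

\subsection{Proof of Theorem~\ref{th:levels}}

\noindent
Suppose that $X_\xi=Pc_1\cdots c_rf$, where the $c_j$ have levels ${}\le m+2$.

\medskip\noindent\emph{Step 1: a finite normal form.}
Include the oracle $f$ among the $c_j$, and likewise the numerals, $\Omega$ and
the first order constants which occur in $P$. Regard the $c_j$ as variables. Read
$\Ss$ and $\K$ as $\lambda$-terms, and replace each fixed point operator $\Y$ by
$\lambda x.\,x^N(Gx)$, where $G$ is a fresh variable of the same type as this
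$\Y$. The result is a pure typed $\lambda$-term $P_N:\sigma$ with free variables
among $\bar c,\bar G$.

If each $G$ is given the value $\Y$, then $P_N$ has the value $X_\xi$. If each
$G$ is given the value $\bot$, then the values of $P_N$ increase with $N$ and
have lub $X_\xi$. By (\ref{eq:passes}), we can fix $N$ so that the latter value
passes $A$. Let $t^*$ be the long $\beta\eta$-normal form of $P_N\,F\,y$, where
$F:\varphi$ and $y:\tau$ are fresh variables. Let $\#t$ denote the number of
occurrences of $F$ in a term $t$, and put
\[
n=\#t^*+1,\qquad s=\xi\restr n,\qquad W=A\cup B_s.
\]

As in Lemma~\ref{lem:key}, let $y^{(k_0,k_1)}$ be the tuple whose $w$-th
coordinate is $y^{k_v}_w$, where $v=v_w$. Interpret each $c_j$ by its constant
tuple, $F$ by $(F_w)_w$, and $y$ by $y^{(0,0)}$. Interpret each $G$ by the tuple
which is $\bot$ on $A$ and $\Y$ on $B_s$. We keep the letters $F$ and $G$ for
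these tuples. Then $t^*$ has the value $v_w$ at each $w\in W$, so
\begin{equation}\label{eq:nonuniform}
\text{the value of $t^*$ is not $W$-uniform.}
\end{equation}

\medskip\noindent\emph{Step 2: tuples with no access to keys beyond stage $i$.}
Let $R^*$ be the logical relation given by $\{B^0_s,B^1_s\}$. For $v\in\{0,1\}$
and $k<n$, let $R^{v,k,\pm}$ be the relations of Lemma~\ref{lem:ladder} for the
set
\[
S^{v,k}=A^v\cup\{w\in B^v_s\mid g_w\ne k\}.
\]
For $i<n$ put
\[
H^i_\alpha=R^*_\alpha\ \cap\bigcap_{v,\ k<n}R^{v,k,+}_\alpha\ \cap
\bigcap_{v,\ i<k<n}R^{v,k,-}_\alpha .
\]
By Lemma~\ref{lem:relations}, $H^i$ contains the constant tuples and is closed
under $\lambda$-definability and lubs of increasing sequences. It has three
further properties.
\begin{enumerate}[(H1)]
\item $H^i_\alpha\subseteq H^{i+1}_\alpha$, with equality if $\level(\alpha)<m$.
\item If $z\in H^i_\tau$ and $z\sqge e_m$ throughout $S^{v,k}$, then $k\le i$.
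\item $H^i$ contains $F$, each $G$, and each $y^{(k_0,k_1)}$ with $k_0,k_1\le i$.
\end{enumerate}
Here (H1) and (H2) follow from parts (c) and (b) of Lemma~\ref{lem:ladder}. For
(H3) we use Lemma~\ref{lem:relations}(b).

Any full application of $F$ has its $w$-th coordinate in $\{\bot,v_w\}$, and
$v_w$ is constant on each of the sets $B^v_s$ and $S^{v,k}_j$ used in these
relations. So $F\in H^i$. Each $G$ agrees with a constant tuple on $B_s$, and is
$\bot$ at the basic world $(0,v)$, which lies in every $S^{v,k}_j$. So
$G\in H^i$. Finally, $y^{(k_0,k_1)}$ is $\bot$ at the world $(s,k_v,0,v)$. This
world lies in $B^v_s$, and in every $S^{v,k}_j$ with $k\ne k_v$. So the tuple
belongs to $R^*$, and to both $R^{v,k,\pm}$ when $k\ne k_v$. For $k=k_v\le i$
only membership in $R^{v,k,+}$ is required. It follows from
Lemma~\ref{lem:ladder}(a), because the tuple agrees with $e_m$ on $S^{v,k}$.

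\medskip\noindent\emph{Step 3: tuples which also do not reveal $v$.}
Define
\begin{align*}
L^i_\iota&=\{d\in H^i_\iota\mid d\text{ is $W$-uniform}\},\\
L^i_{\alpha\arr\beta}&=\{x\in H^i_{\alpha\arr\beta}\mid
xd\in L^i_\beta\text{ for all }d\in L^i_\alpha\}.
\end{align*}
Thus $x\in L^i$ if, and only if, $x\in H^i$ and $x\bar d$ is $W$-uniform for all
full lists of arguments $\bar d$ from $L^i$. It follows that $L^i$ is closed
under application and lubs of increasing sequences, and contains the constant
tuples of all \PCF\ constants other than $\Y$. As in
Lemma~\ref{lem:relations}(c), it therefore contains all constant tuples.

By (H1) and induction on types, $L^i_\alpha=L^{i+1}_\alpha$ if
$\level(\alpha)<m$. The argument types of a type of level ${}\le m$ have levels
below $m$. So (H1) also gives
\begin{equation}\label{eq:L}
L^i_\alpha\subseteq L^{i+1}_\alpha\quad\text{if }\level(\alpha)\le m.
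\end{equation}

\medskip\noindent\emph{Step 4: induction on normal forms.}
Call an assignment of tuples to variables \emph{$i$-admissible} if it gives the
variable $F$ the tuple $F$, and gives every other variable one of the following:
\begin{enumerate}[(i)]
\item a constant tuple of level ${}\le m+2$;
\item a member of $L^i$ of level ${}\le m$;
\item one of the tuples $G$;
\item a tuple $y^{(k_0,k_1)}$ with $k_0,k_1\le i$.
\end{enumerate}
Under such an assignment every $\lambda$-term has its value in $H^i$, by (H3).
If $i+1<n$, the assignment is also $(i+1)$-admissible, by (\ref{eq:L}).

We claim that \emph{if $t:\iota$ is a long normal form and $i+\#t\le n-1$, then
the value of $t$ under any $i$-admissible assignment is $W$-uniform.} The proof
is by induction on $t$, for all $i$ and all assignments. Write
\[
t=x\,(\lambda\bar x_1.\,t_1)\cdots(\lambda\bar x_q.\,t_q),
\]
where $x$ is a variable and each $t_j$ has type $\iota$.

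\emph{The value of $x$ is of kind} (i) \emph{or} (ii). Then it lies in $L^i$.
Its level is at most $m+2$, so the variables $\bar x_j$ have levels ${}\le m$.
Giving them arbitrary values in $L^i$ keeps the assignment $i$-admissible, and
the value of $t_j$ is then $W$-uniform by the induction hypothesis. The value of
$\lambda\bar x_j.\,t_j$ is in $H^i$, and so it is in $L^i$. Hence the value of
$t$ is in $L^i_\iota$.

\emph{The value of $x$ is of kind} (iii) \emph{or} (iv). Then it is $\bot$ at
some world, and so is the value of $t$.

\emph{The variable $x$ is $F$.} Then $\#t\ge1$, so $i<n-1$. Let $\kappa,c,z$ be
the values of the first three arguments, and let $\lambda y'.\,t'$ be the fourth
argument. Suppose that the value of $t$ is defined throughout $W$. Then $\kappa$
is defined on $B_s$. As $\kappa\in H^i\subseteq R^*$, it has a constant value
$k_v<n$ on $B^v_s$, for $v=0,1$. By Definition~\ref{def:worlds}, $z\sqge e_m$
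throughout $S^{v,k_v}$. As $z\in H^i$, property (H2) gives $k_v\le i<n-1$.

Give $y'$ the value $y^{(k_0+1,\,k_1+1)}$. The new assignment is
$(i+1)$-admissible, and $(i+1)+\#t'\le n-1$. By the induction hypothesis the
value of $t'$ is $W$-uniform. But by Definition~\ref{def:worlds} this value is
defined on $A$ and equals $v_w$ on $B_s$, a contradiction. So the value of $t$ is
$\bot$ somewhere, and the claim is proved.

\smallskip
The assignment of Step~1 is $0$-admissible, and $\#t^*=n-1$. The claim therefore
contradicts (\ref{eq:nonuniform}). This proves the first assertion of the
theorem. For the second, take $m=l-3$ and any computable $\xi$, and recall that
sequential constants add nothing to Definition~\ref{def:definable}.\qed

\section{Conclusion}\label{sec:conclusion}

\noindent
A semantics of \PCF\ can have any two of completeness, full abstraction and
universality, but not all three, even if countably many constants may be added.
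So a fully abstract model in which every element is programmable from an oracle
must use incomplete domains, such as those of \cite{Saz07}. The limits which
Milner's model adds to the sequential functionals require continuum many
generators at level~3, and new computable generators at every higher level.

Three questions remain. First, we do not know whether $\bbM$ has universal
functionals for all types of level~2, or for the pure type of level~3. Second,
Corollary~\ref{cor:finite} leaves room for an infinite effective family of
constants, of unbounded levels, which defines just the computable elements of
$\bbM$. Such a family would have to enumerate the computable elements of each
type, and Loader's theorem \cite{Loader} blocks the obvious way of doing so.
Third, the completed fully abstract model is finitely generated for $\PCF^+$ but
not countably generated for \PCF. It would be interesting to find where the
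change occurs among the first order extensions between these two languages.

\begin{thebibliography}{99}

\bibitem{AJM} S.~Abramsky, R.~Jagadeesan and P.~Malacaria.
Full abstraction for PCF.
\emph{Information and Computation} 163 (2000), 409--470.

\bibitem{HO} J.~M.~E. Hyland and C.-H.~L. Ong.
On full abstraction for PCF: I, II, and III.
\emph{Information and Computation} 163 (2000), 285--408.

\bibitem{Loader} R.~Loader.
Finitary PCF is not decidable.
\emph{Theoretical Computer Science} 266 (2001), 341--364.

\bibitem{Longley02} J.~Longley.
The sequentially realizable functionals.
\emph{Annals of Pure and Applied Logic} 117 (2002), 1--93.

\bibitem{Longley18} J.~Longley.
The recursion hierarchy for PCF is strict.
\emph{Logical Methods in Computer Science} 14(3:8), 2018.

\bibitem{LN15} J.~Longley and D.~Normann.
\emph{Higher-Order Computability}. Springer, 2015.

\bibitem{Milner77} R.~Milner.
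Fully abstract models of typed $\lambda$-calculi.
\emph{Theoretical Computer Science} 4 (1977), 1--22.

\bibitem{Nickau} H.~Nickau.
Hereditarily sequential functionals.
In \emph{Logical Foundations of Computer Science}, LNCS 813, Springer, 1994.

\bibitem{Normann06} D.~Normann.
On sequential functionals of type 3.
\emph{Mathematical Structures in Computer Science} 16 (2006), 279--289.

\bibitem{Normann18} D.~Normann.
The sequential functionals of type $(\iota\arr\iota)^n\arr\iota$ form a dcpo for
all $n\in\mathbb{N}$.
\emph{Logical Methods in Computer Science} 14(1:23), 2018.

\bibitem{NS12} D.~Normann and V.~Yu. Sazonov.
The extensional ordering of the sequential functionals.
\emph{Annals of Pure and Applied Logic} 163 (2012), 575--603.

\bibitem{OR95} P.~W. O'Hearn and J.~G. Riecke.
Kripke logical relations and PCF.
\emph{Information and Computation} 120 (1995), 107--116.

\bibitem{Plotkin77} G.~D. Plotkin.
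LCF considered as a programming language.
\emph{Theoretical Computer Science} 5 (1977), 223--255.

\bibitem{Plotkin80} G.~D. Plotkin.
Lambda-definability in the full type hierarchy.
In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and
Formalism}, Academic Press, 1980.

\bibitem{Saz76d} V.~Yu. Sazonov.
Degrees of parallelism in computations.
In \emph{Mathematical Foundations of Computer Science}, LNCS 45, Springer, 1976.

\bibitem{Saz76AL} V.~Yu. Sazonov.
Expressibility of functions in D.~Scott's LCF language.
\emph{Algebra and Logic} 15, 1976.

\bibitem{Saz07} V.~Sazonov.
Inductive definition and domain theoretic properties of fully abstract models
for PCF and PCF$^+$.
\emph{Logical Methods in Computer Science} 3(3:7), 2007.

\bibitem{Scott93} D.~S. Scott.
A type-theoretical alternative to ISWIM, CUCH, OWHY.
\emph{Theoretical Computer Science} 121 (1993), 411--440.

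\bibitem{Sieber} K.~Sieber.
Reasoning about sequential functions via logical relations.
In \emph{Applications of Categories in Computer Science},
Cambridge University Press, 1992.

\bibitem{Visser} A.~Visser.
Uniform interpolation and layered bisimulation.
In \emph{G\"odel '96}, Lecture Notes in Logic 6, Springer, 1996.

\end{thebibliography}

\end{document}
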